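\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Obj}{\mathrm{Obj}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Complete}{\textnormal{\textsc{Complete}}}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}
\title{A Short Proof of the Linear Time Approximation Schemes for the
Gale-Berlekamp Game and Dense Fragile Minimization Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Karpinski and Schudy
that dense fragile MIN-$k$CSPs, among them the Gale-Berlekamp Switching Game,
can be approximated within a factor $1+\epsilon$ in time
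$O(n^k)+2^{O(1/\epsilon^2)}$. The original proof calls an additive
approximation scheme whose analysis is a substantial martingale argument. We
replace it by one greedy sweep over the variables. The sweep barely increases
the cost of the assignment it starts from, and its output depends on only
$O(1/\epsilon^2)$ unknown starting values, so it can be run as if it had started
from an optimum. The only probabilistic tools are the variance of an average
and Markov's inequality.
\end{abstract}

\section{Introduction}

In the Gale-Berlekamp Switching Game (GB Game) one is shown an $m\times m$ array
of lightbulbs, some of them lit. A move toggles a whole row or a whole column,
and the aim is to leave as few bulbs lit as possible. Optimal play is
NP-hard~\cite{RV08}, but Karpinski and Schudy showed that nearly optimal play
takes only linear time.

\begin{theorem}[\cite{KS09}]\label{thm:GB}
The minimization version of the GB Game has, for each $\epsilon>0$, a randomized
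$(1+\epsilon)$-approximation running in time $O(m^2)+2^{O(1/\epsilon^2)}$.
\end{theorem}

The game is an instance of MIN-$k$CSP, in which $n$ variables receive values
from a domain of size $d$ so as to violate as few as possible of some given
$k$-ary constraints. Both $k$ and $d$ are constants. An instance is \emph{dense}
if each variable occurs in $\Omega(n^{k-1})$ constraints. It is \emph{fragile} if
no constraint has two satisfying assignments that differ in exactly one of its
variables. The main theorem of~\cite{KS09} is the following.

\begin{theorem}[\cite{KS09}]\label{thm:main}
Dense fragile MIN-$k$CSP has, for each $\epsilon>0$, a randomized algorithm that
runs in time $O(n^k)+2^{O(1/\epsilon^2)}$ and returns a
$(1+\epsilon)$-approximation with probability at least $8/10$.
\end{theorem}

Besides the GB Game, this covers dense instances of the $k$-ary Nearest Codeword
Problem, of Unique Games with a constant number of colors, and of MIN-$k$SAT.

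Our contribution is a simpler proof of Theorem~\ref{thm:main}, with the same
runtime, for every arity and domain size. It consists of three lemmas and
imports no approximation algorithm. Sections~\ref{sec:FD}
and~\ref{sec:FDAnalysis} reduce the theorem to the task of completing a partial
assignment, and Sections~\ref{sec:sweep} and~\ref{sec:sweepAnalysis} solve that
task. We do not revisit the separate theorem of~\cite{KS09} on clustering.

\subsection*{Related Work}

Guessing the optimal values of a random sample goes back to Arora, Karger and
Karpinski~\cite{AKK95} and Fernandez de la Vega~\cite{F96}. Bazgan, Fernandez de
la Vega and Karpinski~\cite{BFK03} used it for dense MIN-SAT and Nearest Codeword,
with runtime $n^{O(1/\epsilon^2)}$. The outline of our Algorithm~\ref{alg:main}
is due to Karpinski and Schudy~\cite{KS09}: take two greedy steps from a
constant-size sample, fix the variables whose values are evident, and
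approximate the rest additively.

M\'eot, de Mesmay, M\"uhlenthaler and Newman~\cite{MMMN23} gave a simpler scheme,
based on voting, for the special case of Unique Games on complete graphs. Its
dependence on $\epsilon$ is $2^{O(1/\epsilon^4)}$. Both \cite{KS09}
and~\cite{MMMN23} call the additive scheme of Mathieu and Schudy~\cite{MS08},
which is greedy in random order and is analyzed through a fractional
``fictitious cut'' and martingales. Chae, Fan, Lee and Lee~\cite{CFLL26} recently
obtained quasi-polynomial time schemes for some complete instances that are not
fragile.

The closest ancestor of our sweep is the MAX-CUT algorithm of Goldreich,
Goldwasser and Ron~\cite{GGR98}. From it we take the hybrid argument, which turns
an optimum into the output piece by piece, and the comparison of candidates on
random constraints. That algorithm guesses a new sample for each of
$\Theta(1/\epsilon)$ blocks of vertices, and so makes $2^{\tilde O(1/\epsilon^3)}$
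guesses. Sampling the already assigned variables afresh at every step was used by
Yaroslavtsev~\cite{Y14} to speed up~\cite{MS08}, within the martingale analysis.
Bender and Krauthgamer~\cite{BK26} showed by minimax and contraction arguments
that $O(1/\epsilon^2)$ sampled vertices suffice to estimate MAX-CUT, and they
recover a cut by linear programming. The step that we believe is new is that a
hybrid argument, run one variable at a time in a fixed order, needs only one
guessed sample.

\section{Fragile-dense Algorithm}\label{sec:FD}

\subsection{Intuition}

Consider one row of the GB Game, with all column switches set optimally. The two
positions of the row switch light $m$ bulbs between them. A position that lights
well under $m/2$ bulbs must therefore be the optimal one. If there is no such
position, then the optimum itself pays $\Omega(m)$ for this row. So a crude
approximation to the optimal switches, which a constant-size sample provides,
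lets us set every switch except some for which the optimum pays $\Omega(m)$ each.
On each of those we can afford to lose $O(\epsilon m)$.

Our proof departs from~\cite{KS09} in three ways.
\begin{enumerate}
\item A single inequality, (\ref{eq:wrong}) below, shows that the first greedy
step lands near the optimum. It replaces the division of the variables into clear
and unclear ones and the separate treatment of the two kinds.
\item The remaining variables are handled in place. There is no auxiliary
instance with padded and reweighted constraints.
\item The additive scheme of~\cite{MS08} is replaced by the sweep, whose analysis
is Lemma~\ref{lem:sweep}.
\end{enumerate}

\subsection{Model}

Let $V=\{1,\dots,n\}$ be the variables and $D$ the domain, with $|D|=d$. We assume
$n\ge k\ge2$, since $k=1$ is trivial. Each tuple $I\in V^k$ has a \emph{penalty}
$p_I(x)\in[0,1]$ that depends only on the values of the assignment $x$ on $I$. It
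does not depend on the order of the entries of $I$, and it is zero if an entry is
repeated. The penalties are stored in a table of size $O(n^k)$. For a CSP,
$p_I(x)$ is the number of violated constraints on the variables $I$, divided by a
constant $\eta$ that bounds the number of constraints on any $k$ variables.

Following~\cite{KS09}, write $R_{vi}(x)$ for $x$ with the value of $v$ changed to
$i$. With $I\in V^k$ and $U\in V^{k-1}$ uniformly random, put
\[
\Obj(x)=\E_I\,p_I(x),\qquad b(x,v,i)=\E_U\,p_{(v,U)}(R_{vi}(x)).
\]
Thus $\Obj$ is proportional to the number of violated constraints. Fix a
minimizer $x^*$ and let $\OPT=\Obj(x^*)$.

\begin{definition}
An instance is \emph{fragile-dense} if there is a constant $\delta\in(0,1]$ such
that
\begin{equation}\label{eq:fragile}
b(x,v,i)+b(x,v,j)\ge\delta\qquad\text{for all $x$, $v$ and $i\ne j$.}
\end{equation}
\end{definition}

This is the hypothesis under which~\cite{KS09} proves Theorem~\ref{thm:main}, up
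to a constant factor in $\delta$. Dense fragile instances satisfy it, because each
of the $\Omega(n^{k-1})$ constraints on $v$ is violated by $R_{vi}(x)$ or by
$R_{vj}(x)$. The GB Game has $k=d=2$, $n=2m$ and $\delta=1/2$, so
Theorem~\ref{thm:GB} is a special case.

Let $\dist(x,y)$ be the fraction of variables on which $x$ and $y$ differ. Every
instance satisfies
\begin{align}
\Obj(x)&=\frac1n\sum_{v}b(x,v,x_v),\label{eq:sum}\\
\Obj(R_{vi}(x))-\Obj(x)&=\frac kn\bigl(b(x,v,i)-b(x,v,x_v)\bigr),\label{eq:move}\\
|b(x,v,i)-b(y,v,i)|&\le k\,\dist(x,y).\label{eq:lip}
\end{align}
For (\ref{eq:sum}), condition on the first entry of $I$. For (\ref{eq:move}), a
tuple whose penalty changes contains $v$ in exactly one of $k$ symmetric
positions. For (\ref{eq:lip}), $U$ contains a variable where $x$ and $y$ differ
with probability at most $k\,\dist(x,y)$.

A \emph{sample of size $s$} is a list $S=(U_1,\dots,U_s)$ of independent uniform
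elements of $V^{k-1}$. For any list $S$ of $s$ tuples from $V^{k-1}$ put
\[
b_S(x,v,i)=\frac1s\sum_{j=1}^s p_{(v,U_j)}(R_{vi}(x)).
\]
To evaluate this one needs $x$ only on the variables that occur in $S$.

\subsection{Algorithm}

Assume $\epsilon\le1$ and set
\[
\gamma=\frac{\delta^2}{180k},\qquad
s_0=\left\lceil\frac{d}{\gamma^2}\right\rceil,\qquad
s=\left\lceil d^k\Bigl(\frac{30k}{\gamma\epsilon}\Bigr)^2\right\rceil .
\]
Algorithm~\ref{alg:main} uses a subroutine $\Complete(T,z)$, given in
Section~\ref{sec:sweep}, which keeps the values of $z$ outside $T$ and chooses new
values on $T$. Every $\argmin$ breaks ties by a fixed order on $D$.

\begin{algorithm}[ht]
\caption{Approximation scheme for fragile-dense MIN-$k$CSP}\label{alg:main}
\begin{algorithmic}[1]
\STATE Call $\Complete(V,z)$ with an arbitrary $z$.
\STATE Draw a sample $S_0$ of size $s_0$.
\FOR{each assignment $g$ of the variables occurring in $S_0$}
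\STATE $y_v\leftarrow\argmin_i b_{S_0}(g,v,i)$ for all $v\in V$.
\STATE $z_v\leftarrow\argmin_i b(y,v,i)$ for all $v\in V$.
\STATE Call $\Complete(T,z)$ with $T=\{v: b(y,v,z_v)\ge\delta/3\}$.
\ENDFOR
\STATE Return the cheapest result of these calls.
\end{algorithmic}
\end{algorithm}

\section{Analysis of Algorithm~\ref{alg:main}}\label{sec:FDAnalysis}

The subroutine has the following guarantee, which we prove in
Section~\ref{sec:sweepAnalysis}. It does not need~(\ref{eq:fragile}).

\begin{theorem}\label{thm:complete}
$\Complete(T,z)$ runs in time $O(n^k)+2^{O(s)}$. If $z$ agrees with $x^*$ outside
$T$, then its output has expected cost at most
\[
\OPT+3k\sqrt{\frac{d^k}{s}}\cdot\frac{|T|}{n}.
\]
\end{theorem}

All sampling errors in the paper are controlled by one standard estimate.

\begin{lemma}\label{lem:sample}
Suppose each of $X_1,\dots,X_N$ is an average of $t$ independent $[0,1]$-valued
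random variables. Different $X_a$ may be dependent. Then
$\E\max_a|X_a-\E X_a|\le\frac12\sqrt{N/t}$.
\end{lemma}

\begin{proof}
The square of the left side is at most $\E\sum_a(X_a-\E X_a)^2\le N/(4t)$.
\end{proof}

We also use the fact that if some quantities are each estimated to within
$\Delta$, then the one with the smallest estimate exceeds the smallest one by at
most $2\Delta$.

\begin{lemma}\label{lem:fix}
With probability at least $9/10$ over $S_0$, Algorithm~\ref{alg:main} makes a call
$\Complete(T,z)$ in which $z$ agrees with $x^*$ outside $T$ and
$|T|/n\le\OPT/\gamma$.
\end{lemma}

\begin{proof}
If $\OPT\ge\gamma$, the call with $T=V$ qualifies. So let $\OPT<\gamma$, and
consider the iteration in which $g$ agrees with $x^*$. Put
\[
c_v=b(x^*,v,x^*_v),\qquad \Delta_v=\max_i|b_{S_0}(x^*,v,i)-b(x^*,v,i)|.
\]
The $c_v$ have average $\OPT$ by (\ref{eq:sum}), and $\E\Delta_v\le\gamma/2$ by
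Lemma~\ref{lem:sample}. By (\ref{eq:fragile}) and the choice of $y_v$,
\begin{equation}\label{eq:wrong}
\delta\cdot\mathbf 1[y_v\ne x^*_v]\;\le\;c_v+b(x^*,v,y_v)\;\le\;2c_v+2\Delta_v .
\end{equation}
Averaging over $v$ gives $\E\,\dist(y,x^*)\le3\gamma/\delta=\delta/(60k)$. By
Markov's inequality and (\ref{eq:lip}), with probability at least $9/10$ we have
$|b(y,v,i)-b(x^*,v,i)|\le\delta/6$ for all $v$ and $i$. Assume this holds.

If $v\notin T$, then $b(x^*,v,z_v)<\delta/3+\delta/6=\delta/2$. By (\ref{eq:move})
and the optimality of $x^*$, also $c_v\le b(x^*,v,z_v)<\delta/2$. Hence
(\ref{eq:fragile}) forces $z_v=x^*_v$.

If $v\in T$, then $b(y,v,x^*_v)\ge b(y,v,z_v)\ge\delta/3$, so
$c_v\ge\delta/6\ge\gamma$. Hence $\gamma|T|\le\sum_vc_v=n\,\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $s_0$ is a constant, the loop has $O(1)$ iterations. Each takes time
$O(n^k)$ apart from its call, including the exact evaluation of the result. As
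$s=O(1/\epsilon^2)$, Theorem~\ref{thm:complete} gives the runtime.

Fix an $S_0$ for which the call of Lemma~\ref{lem:fix} exists, and let $x$ be the
result of that call. The quantity $\Obj(x)-\OPT$ is nonnegative. By
Theorem~\ref{thm:complete} its expectation is at most
$(\gamma\epsilon/10)(\OPT/\gamma)=\epsilon\,\OPT/10$. So it is at most
$\epsilon\,\OPT$ with probability at least $9/10$, also when $\OPT=0$. The total
failure probability is at most $2/10$.
\end{proof}

\section{Sweep Algorithm}\label{sec:sweep}

\subsection{Intuition}

Imagine starting at $x^*$ and visiting the variables of $T$ from left to right,
resetting each to the value that looks cheapest on a sample. Only one variable
moves at a time, so by (\ref{eq:move}) the loss in a step is bounded by a multiple
of its estimation error. There are no cross terms to account for.

We would like to use the same sample $S$ in every step, because we must guess
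$x^*$ on each sampled variable. The obstacle is that the current assignment soon
depends on $S$. But when we visit $v$, that dependence lies entirely to the left
of $v$, where we wrote the values ourselves and have nothing to guess. So we
redraw the entries of $S$ on the left and keep those on the right. The estimates
stay accurate, and the only starting values on $T$ that are ever read are those of
the variables in $S$. Trying all possibilities for them reproduces the imaginary
run.

\subsection{Algorithm}

Given a sample $S$ and a variable $v$, form $S^v$ from $S$ by replacing every
entry $u\le v$ of every tuple with a fresh, independent, uniform element of
$\{1,\dots,v\}$. Entries larger than $v$ are kept. We call
line~\ref{line:sweep} of Algorithm~\ref{alg:sweep} a \emph{sweep}.

\begin{algorithm}[ht]
\caption{$\Complete(T,z)$}\label{alg:sweep}
\begin{algorithmic}[1]
\STATE If $T$ is empty, return $z$.
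\STATE Draw a sample $S$ of size $s$, and then draw $S^v$ for each $v\in T$.
\FOR{each assignment $g$ of the variables of $T$ that occur in $S$}
\STATE Let $x$ be $z$ overwritten by $g$.
\STATE For $v\in T$ in increasing order, set
$x_v\leftarrow\argmin_i b_{S^v}(x,v,i)$.\label{line:sweep}
\STATE Record $x$ as a candidate.
\ENDFOR
\STATE Let $N$ be the number of candidates and $Q$ the set of tuples in $V^k$ that
meet $T$.
\STATE Draw $Ns$ independent uniform tuples from $Q$, and return the candidate
with the least total penalty on them.\label{line:select}
\end{algorithmic}
\end{algorithm}

\section{Analysis of Algorithm~\ref{alg:sweep}}\label{sec:sweepAnalysis}

\subsection{Runtime}

There are $N\le d^{(k-1)s}$ sweeps, each taking time $O(ns)$. Listing $Q$ takes
time $O(n^k)$, and line~\ref{line:select} takes time $O(N^2s)$. Since
$nNs\le n^2+(Ns)^2$ and $k\ge2$, the total is $O(n^k)+2^{O(s)}$.

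\subsection{Approximation}

Write $\sigma=\sqrt{d^k/s}$. Let $\tilde x$ be the result of a sweep that starts
at $x^*$ and uses the same lists $S^v$ as the algorithm.

\begin{lemma}\label{lem:sweep}
If $z$ agrees with $x^*$ outside $T$, then $\tilde x$ is one of the candidates,
and
\[
\E\,\Obj(\tilde x)\le\OPT+2k\sigma|T|/n .
\]
\end{lemma}

\begin{proof}
Compare the sweep from $x^*$ with the iteration in which $g$ agrees with $x^*$.
The two runs start with the same values outside $T$ and on the variables in $S$.
The step at $v$ reads only the values of variables smaller than $v$ and of
variables in $S$. By induction on $v$ the runs make the same choices, so both end
at $\tilde x$.

Now fix $v\in T$, and let $x$ be the assignment just before the step at $v$ in the
sweep from $x^*$. By (\ref{eq:move}), that step increases $\Obj$ by at most
$2k\Delta/n$, where
\[
\Delta=\max_i|b_{S^v}(x,v,i)-b(x,v,i)|.
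\]
It suffices to show that $\E\Delta\le\sigma$ and to sum over $v\in T$.

Let $W$ be uniform in $\{1,\dots,v\}^{k-1}$ and independent of everything else.
For $U\in V^{k-1}$, let $U*W$ be $U$ with each entry that is at most $v$ replaced
by the entry of $W$ in the same position. Let $S*W=(U_1*W,\dots,U_s*W)$. We
compare both terms in $\Delta$ with
\[
\beta_i=\E_W\,b_{S*W}(x,v,i).
\]

\emph{The redrawn entries.} The assignment $x$ is determined by $S$ and the lists
$S^u$ with $u<v$. Conditioned on these, the tuples of $S^v$ are independent, and
the $j$th is distributed as $U_j*W$. So $b_{S^v}(x,v,i)$ is an average of $s$
independent terms and has mean $\beta_i$. Lemma~\ref{lem:sample} gives
\begin{equation}\label{eq:left}
\E\max_i|b_{S^v}(x,v,i)-\beta_i|\le\tfrac12\sqrt{d/s}\le\sigma/2 .
\end{equation}

\emph{The kept entries.} Let $H$ be the set of all assignments that agree with
$x^*$ on $\{v+1,\dots,n\}$. This set is not random, and it contains $x$. With $U$
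uniform in $V^{k-1}$, put
\[
e(S,W)=\max_{h\in H,\;i\in D}
\Bigl|\,b_{S*W}(h,v,i)-\E_U\,p_{(v,U*W)}(R_{vi}(h))\Bigr| .
\]
For fixed $W$, the expression in the maximum depends on $(h,i)$ only through $i$
and the values of $h$ on the $k-1$ entries of $W$. So the maximum is over at most
$d^k$ deviations of an average of $s$ independent terms from its mean, and
Lemma~\ref{lem:sample} gives $\E_S\,e(S,W)\le\sigma/2$. When $U$ and $W$ are both
uniform, $U*W$ is uniform in $V^{k-1}$, so
$b(x,v,i)=\E_W\E_U\,p_{(v,U*W)}(R_{vi}(x))$. Taking $h=x$, we obtain
\begin{equation}\label{eq:right}
\E\max_i|\beta_i-b(x,v,i)|\le\E_S\E_W\,e(S,W)\le\sigma/2 .
\end{equation}
Adding (\ref{eq:left}) and (\ref{eq:right}) gives $\E\Delta\le\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
The runtime was bounded above, so only line~\ref{line:select} remains. Condition
on the candidates. They all agree outside $T$, so each candidate $x$ satisfies
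\[
\Obj(x)=\kappa+\frac{|Q|}{n^k}\,\E_{I\in Q}\,p_I(x),
\]
where $\kappa$ does not depend on $x$ and $|Q|/n^k\le k|T|/n$. By
Lemma~\ref{lem:sample}, the $Ns$ random tuples estimate the $N$ numbers
$\E_{I\in Q}\,p_I(x)$ with expected maximum error at most $1/(2\sqrt s)$. The
expected cost of the returned candidate therefore exceeds that of the best one by
at most $k|T|/(n\sqrt s)\le k\sigma|T|/n$. With Lemma~\ref{lem:sweep}, the
expected cost of the output is at most $\OPT+3k\sigma|T|/n$.
\end{proof}

\end{document}
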